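\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{formula}{}[section]
\newtheorem{proposition}[formula]{Proposition}
\newtheorem{corollary}[formula]{Corollary}
\newtheorem{lemma}[formula]{Lemma}
\newtheorem{theorem}[formula]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[formula]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title[Cohomological rigidity over simple $3$-polytopes]{Cohomological rigidity of moment-angle manifolds of simple $3$-polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A simple $3$-polytope $P$ is $B$-rigid if the graded cohomology ring of its moment-angle manifold $\ZZ_P$ distinguishes it from all other simple $3$-polytopes. Pogorelov polytopes and ideal almost Pogorelov polytopes are known to be $B$-rigid, and the ring is known to detect whether a polytope is almost Pogorelov. We determine what the ring remembers about an arbitrary simple $3$-polytope. The rings $H^*(\ZZ_P)$ and $H^*(\ZZ_Q)$, over $\mathbb Z$ or over any field, are isomorphic if and only if $\ZZ_P$ and $\ZZ_Q$ are diffeomorphic, and if and only if $Q$ is obtained from $P$ by puzzle moves, which reglue a polytope along a triangular or quadrangular section. This proves a conjecture of F.~Bosio. As a corollary, every almost Pogorelov polytope is $B$-rigid. In the proof the annihilator lemma is replaced by the conjugacy of maximal tori in the automorphism group of the ring.
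\end{abstract}

\maketitle

\section*{Introduction}
Let $P$ be a simple convex $n$-polytope with facets $F_1,\dots,F_m$. Its {\it moment-angle manifold} $\ZZ_P$ is obtained from $T^m\times P$ by collapsing, over each point of $P$, the coordinate circles of the facets through this point. It is a closed smooth manifold of dimension $m+n$ (see \cite{BP15}). The {\it cohomological rigidity problem} asks whether two such manifolds with isomorphic graded cohomology rings must be diffeomorphic. A related question is when the ring determines the polytope itself.

\begin{definition}
A simple $n$-polytope $P$ is {\it $B$-rigid} if it is combinatorially equivalent to every simple $n$-polytope $Q$ for which the graded rings $H^*(\ZZ_P,\mathbb Z)$ and $H^*(\ZZ_Q,\mathbb Z)$ are isomorphic.
\end{definition}

We consider $n=3$ and work with the triangulation $K_P$ of $S^2$ dual to $\partial P$. Its vertices are the faces of $P$. By a {\it sphere} we always mean a simplicial complex homeomorphic to $S^2$. By the Steinitz theorem every sphere has the form $K_P$.

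\begin{definition}
A {\it $k$-belt} is a chordless edge-cycle of length $k$ in $K_P$ which is not the boundary of a triangle of $K_P$. It is {\it trivial} if it is the link of a vertex.
\end{definition}

A polytope $P\ne\Delta^3$ without $3$-belts is {\it flag}. A flag polytope is {\it Pogorelov} if it has no $4$-belts, and {\it almost Pogorelov} if all its $4$-belts are trivial. An almost Pogorelov polytope is {\it ideal} if each of its vertices lies on exactly one quadrangle.

F.~Fan, J.~Ma and X.~Wang \cite{FMW15} proved that Pogorelov polytopes are $B$-rigid, and this led to the rigidity theorems for quasitoric manifolds and small covers in \cite{BEMPP17}. N.~Yu.~Erokhovets \cite{E20} proved that if $P$ is almost Pogorelov and $H^*(\ZZ_P,\mathbb Z)\simeq H^*(\ZZ_Q,\mathbb Z)$, then $Q$ is almost Pogorelov as well. He deduced $B$-rigidity of almost Pogorelov polytopes with $m\leqslant 11$, and in \cite{E20b} of all ideal ones. For polytopes with $3$-belts, Fan and Wang \cite{FW15} showed that the ring determines the number of prime connected summands, and their rings modulo the top class.

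In the opposite direction, F.~Bosio \cite{B17} found an operation which can change a polytope, even a flag one, but preserves $\ZZ_P$. In dimension $3$ it has the following form (see Section \ref{Allsec} for the comparison with his geometric definition).

\begin{definition}\label{puzzle}
Let $C$ be a simple edge-cycle of length $3$ or $4$ in a sphere. A {\it puzzle move} along $C$ removes one of the two disks bounded by $C$ and glues it back by a symmetry of $C$. For length $4$ the symmetry is required to map each pair of opposite vertices to itself. Two spheres, and the corresponding polytopes, are {\it puzzle-equivalent} if they are connected by puzzle moves and isomorphisms.
\end{definition}

A move creates no multiple edges, so its result is again a sphere. Bosio conjectured \cite[Conjecture 1]{B17} that two simple $3$-polytopes are puzzle-equivalent whenever there is a diffeomorphism between their moment-angle manifolds preserving the bigrading in cohomology. Our main result gives this conclusion under a weaker hypothesis.

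\begin{theorem}\label{main}
Let $P$ and $Q$ be simple $3$-polytopes, and let $R$ be $\mathbb Z$ or a field. The following conditions are equivalent:
\begin{enumerate}
\item $H^*(\ZZ_P,R)$ and $H^*(\ZZ_Q,R)$ are isomorphic as graded $R$-algebras;
\item $\ZZ_P$ and $\ZZ_Q$ are diffeomorphic;
\item $P$ and $Q$ are puzzle-equivalent.
\end{enumerate}
\end{theorem}

The implication $(3)\Rightarrow(2)$ is due to Bosio, and the new part is $(1)\Rightarrow(3)$. The theorem solves the cohomological rigidity problem for moment-angle manifolds of $3$-polytopes and gives a combinatorial criterion for $B$-rigidity (Corollary \ref{crit}). In particular, {\it every almost Pogorelov polytope is $B$-rigid} (Corollary \ref{apog}), which contains the $B$-rigidity theorems of \cite{FMW15,E20,E20b} quoted above.

The paper is organized as follows.

In Section \ref{Cohsec} we recall the multiplication in $H^*(\ZZ_P)$ and compute the products that we need.

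In Section \ref{Torsec} we show that an isomorphism of the rings yields a bijection between pairs of disjoint faces which respects belts (Theorem \ref{beltiso}). The rest of the proof is combinatorial, and is similar in spirit to Whitney's $2$-isomorphism theorem for graphs \cite{W33}.

In Sections \ref{Patsec} and \ref{Imsec} we study disks bounded by $4$-belts and their behaviour under such bijections.

In Section \ref{Bassec} we reconstruct the almost Pogorelov pieces of a polytope (Proposition \ref{basic}).

In Section \ref{Flagsec} we assemble the pieces of a flag polytope (Theorem \ref{flag}).

In Section \ref{Allsec} we treat $3$-belts and prove Theorem \ref{main} and its corollaries.

In Section \ref{Exsec} we describe a ring which belongs to exactly two $3$-polytopes.

\begin{remark}
Rigidity of almost Pogorelov polytopes is discussed in connection with Bosio's conjecture in \cite{FMW20}. As reported in \cite{E20,E20b}, a proof for isomorphisms of bigraded rings was announced for a sequel to that paper. We are not aware that it has appeared. Theorem \ref{main} does not assume that the bigrading is preserved.
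\end{remark}

\begin{remark}
Several ideas below come from earlier work. The scheme ``pairs of disjoint faces, belts, trivial belts, adjacency'' and the count of common multiples in Lemma \ref{count} go back to \cite{FMW15} and are developed in \cite{E20}. Conjugacy of maximal tori is a known way to compare two gradings of an algebra. W.~Bruns and J.~Gubeladze use it for the isomorphism problem for monoid algebras \cite[Chapter 5]{BG09}. The induction in Section \ref{Flagsec} follows the canonical decomposition of a flag polytope into prisms and almost Pogorelov polytopes from \cite{E20c}; we prove the facts about it that we use.
\end{remark}

\section{Belts in the cohomology ring of a moment-angle manifold}\label{Cohsec}
From now on a {\it belt} is a $k$-belt with $k\geqslant4$. We identify belts, paths and disks with their vertex sets when this causes no confusion. Let $K=K_P$ have the vertex set $[m]$. For $S\subset[m]$ let $K_S$ be the full subcomplex on $S$, and let $N_2(S)$ be the set of pairs of non-adjacent vertices in $S$. We have $|N_2(K)|=\binom{m-3}{2}$. If $\B$ is an $l$-belt, then $l\leqslant m-2$, each vertex of $\B$ lies in $l-3$ pairs from $N_2(\B)$, and $|N_2(\B)|=l(l-3)/2$.

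Let $\F$ be a field and $A=H^*(\ZZ_P,\F)$. By the theorem of Hochster and Baskakov \cite[Theorem 4.5.8]{BP15},
$$
A=\bigoplus_{J\subset[m]}A_J,\qquad A_J=\widetilde H^*(K_J,\F),\qquad \widetilde H^p(K_J,\F)\subset A^{p+|J|+1},
$$
where $\widetilde H^{-1}(\varnothing,\F)=\F$. The product of $A_I$ and $A_J$ vanishes if $I\cap J\ne\varnothing$. Otherwise it lies in $A_{I\sqcup J}$ and is induced, up to sign, by the inclusion $K_{I\sqcup J}\subset K_I*K_J$.

The top degree of $A$ is $m+3$. For $\omega\in N_2(K)$ the space $A_\omega$ is a line, spanned by an element $\widetilde\omega$, and these elements form a basis of $A^3$. For an $l$-belt $\B$ the space $A_{\B}$ is a line, spanned by an element $\widetilde\B\in A^{l+2}$. The ideal $\widetilde\omega A$ is the sum of its intersections with the spaces $A_J$, $J\supset\omega$. Since $H^2(K_J)=0$ for $J\ne[m]$, its part of degree $d$, where $3<d<m+3$, is
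\begin{equation}\label{ideal}
\bigoplus_{J\supset\omega,\ |J|=d-2}\widetilde\omega\cdot\widetilde H^0(K_{J\setminus\omega}),\qquad\text{where }\ \widetilde\omega\cdot\widetilde H^0(K_{J\setminus\omega})\subset H^1(K_J).
\end{equation}
We represent classes in $\widetilde H^0$ by locally constant functions.

\begin{lemma}\label{product}
Let $\omega\in N_2(J)$, $f\in\widetilde H^0(K_{J\setminus\omega})$, and let $C$ be a simple edge-cycle in $K_J$. If $\omega\not\subset C$, then $\widetilde\omega f$ vanishes on $C$. If $\omega\subset C$, then its value on $C$ is, up to a nonzero factor, the difference of the values of $f$ on the two paths forming $C\setminus\omega$.
\end{lemma}
\begin{proof}
Let $\omega=\{x,y\}$. Up to a nonzero factor, $\widetilde\omega f$ is represented by the cocycle equal to $f(v)$ on each oriented edge $(x,v)$, and to zero on the edges not containing $x$. Its value on $C$ is zero if $x\notin C$, and is $\pm(f(v_1)-f(v_2))$ if $x$ has the neighbours $v_1,v_2$ in $C$. If $y\notin C$, then $v_1$ and $v_2$ are connected in $K_{J\setminus\omega}$, so $f(v_1)=f(v_2)$.
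\end{proof}

In particular, $\widetilde\B$ is divisible by $\widetilde\omega$ for every $\omega\in N_2(\B)$.

\begin{definition}
A vertex $z\notin\B$ is a {\it shortcut} of a belt $\B$ if it is adjacent to both vertices of some pair from $N_2(\B)$.
\end{definition}

\begin{lemma}\label{count}
If an $l$-belt $\B$ has $s$ shortcuts, then the space
$$
G(\B)=A^{l+3}\cap\bigcap_{\omega\in N_2(\B)}\widetilde\omega A
$$
has dimension $m-l-s$.
\end{lemma}
\begin{proof}
By \eqref{ideal}, $G(\B)$ is the sum of its intersections with the spaces $H^1(K_J)$, where $J=\B\sqcup\{z\}$.

Let $z$ be a shortcut, adjacent to the vertices of $\{p,q\}\in N_2(\B)$. Choose $\omega\in N_2(\B)$ separating $p$ from $q$ in $\B$. Then $K_{J\setminus\omega}$ is connected, so $z$ contributes nothing.

Let $z$ not be a shortcut. The graph of $K_J$ consists of $\B$ and an isolated vertex, a pendant edge, or a $3$-cycle built on an edge of $\B$. Hence there is a unique class $\xi\in H^1(K_J)$ equal to $1$ on $\B$ and to $0$ on the $3$-cycle, if the latter is present. For each $\omega\in N_2(\B)$ the two paths of $\B\setminus\omega$ lie in different components of $K_{J\setminus\omega}$. By Lemma \ref{product} we get $\widetilde\omega\cdot\widetilde H^0(K_{J\setminus\omega})=\F\xi$. Thus $z$ contributes a line.
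\end{proof}

\section{A substitute for the annihilator lemma}\label{Torsec}
For Pogorelov polytopes the annihilator lemma of \cite{FMW15} shows that every isomorphism of the rings permutes the lines $\F\widetilde\omega$. That lemma fails for the associahedron \cite{E20}. We show instead that {\it some} isomorphism permutes these lines, with no assumption on the polytopes.

\begin{definition}
A {\it belt isomorphism} $\sigma\colon K\to K'$ of spheres is a bijection $\sigma\colon N_2(K)\to N_2(K')$ such that
\begin{itemize}
\item[(B1)] there is a bijection $\B\mapsto\B'$ between the belts of $K$ and the belts of $K'$ with $\sigma(N_2(\B))=N_2(\B')$;
\item[(B2)] a belt $\B$ of length at least $5$ has a shortcut if and only if $\B'$ has one.
\end{itemize}
\end{definition}
The belt $\B'$ is determined by $\B$ and $\sigma$, and has the same length as $\B$. The spheres have the same number of vertices, and $\sigma^{-1}$ is also a belt isomorphism.

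\begin{theorem}\label{beltiso}
Let $P$ and $Q$ be simple $3$-polytopes satisfying condition $(1)$ of Theorem \ref{main}. Then there is a belt isomorphism $K_P\to K_Q$.
\end{theorem}
\begin{proof}
Put $K=K_P$, $K'=K_Q$. Extending scalars, we get an isomorphism of graded algebras
$$
\varphi\colon A=H^*(\ZZ_P,\F)\to A'=H^*(\ZZ_Q,\F)
$$
over an algebraically closed field $\F$. The top degrees agree, so both spheres have $m$ vertices.

The group $\Gamma$ of automorphisms of the graded algebra $A$ is Zariski closed in $GL(A)$, so it is a linear algebraic group. Let $t\in(\F^*)^m$ act on $A_J$ as multiplication by $\prod_{j\in J}t_j$. This defines a torus $T\subset\Gamma$, whose weight spaces are the nonzero spaces $A_J$. Let $T'$ be the analogous torus for $A'$. Each of the tori $T$ and $\varphi^{-1}T'\varphi$ lies in a maximal torus of $\Gamma$, and all maximal tori of a linear algebraic group are conjugate \cite[Corollary 11.3]{B91}. Therefore, after composing $\varphi$ with an element of $\Gamma$, we may assume that $T$ and $\varphi^{-1}T'\varphi$ commute.

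Now every $A_J$ is invariant under $\varphi^{-1}T'\varphi$. If $A_J$ is a line, then $\varphi(A_J)$ is a $T'$-invariant line, so it lies in a single space $A'_{J'}$. The same is true for $\varphi^{-1}$. In degree $3$ this gives a bijection $\sigma\colon N_2(K)\to N_2(K')$ with $\varphi(A_\omega)=A'_{\sigma(\omega)}$.

Let $\B$ be an $l$-belt of $K$. The element $\varphi(\widetilde\B)$ lies in a single space $A'_J$ and is divisible by $\widetilde{\sigma(\omega)}$ for all $\omega\in N_2(\B)$. By \eqref{ideal} it is a nonzero class in $H^1(K'_J)$, and $|J|=l$. The group $H_1(K'_J)$ is generated by chordless cycles, so $\varphi(\widetilde\B)$ is nonzero on some chordless cycle $C\subset J$. Lemma \ref{product} gives $\sigma(N_2(\B))\subset N_2(C)$. Since $|C|\leqslant l$, we conclude that $C$ is an $l$-belt and $\sigma(N_2(\B))=N_2(C)$. Together with the same argument for $\varphi^{-1}$ this proves (B1).

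Finally, $\varphi(G(\B))=G(\B')$, and (B2) follows from Lemma \ref{count}.
\end{proof}

\section{Patches in flag spheres}\label{Patsec}
In Sections \ref{Patsec}--\ref{Flagsec} the spheres $K$ and $K'$ are flag. We use the following elementary facts.
\begin{itemize}
\item[(F1)] The link $\lk v$ of every vertex is a belt. Two adjacent vertices have exactly two common neighbours, and these are not adjacent. A $4$-cycle with a chord bounds a union of two triangles.
\item[(F2)] A disk $D$ bounded by a belt is a full subcomplex. The set $D^\circ$ of its interior vertices spans a nonempty connected graph, and each vertex of $\partial D$ has a neighbour in $D^\circ$. If a vertex of $D^\circ$ is adjacent to all vertices of $\partial D$, then $D$ is its star.
\item[(F3)] The union $\widehat D$ of such a disk and the cone over $\partial D$ is a flag sphere.
\end{itemize}
Connectedness in (F2) holds because the complement of a full subcomplex deformation retracts onto the full subcomplex on the remaining vertices. We denote by $\overline D$ the other disk bounded by $\partial D$. We also need a lemma of Fan and Wang.

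\begin{lemma}[\cite{FW15}, see also \cite{BEMPP17}]\label{FW}
Let $x,y,z$ be distinct vertices of a flag sphere, with $x$ and $y$ not adjacent. Then some belt contains $x$ and $y$ and avoids $z$.
\end{lemma}

Applying it to $\widehat D$, with $z$ the cone vertex, we see that every pair from $N_2(D)$ lies on a belt contained in $D$.

Two belts {\it overlap} if they have a common pair of non-adjacent vertices. This relation turns every family of belts into a graph. By (F1) the links of adjacent vertices overlap.

\begin{lemma}\label{shrink}
Let a belt $\B$ bound a disk $E$. Then a chain of overlapping belts lying in $E$ joins $\B$ to the link of a vertex of $E^\circ$. In particular, the family of all belts of a flag sphere is connected.
\end{lemma}
\begin{proof}
We use induction on $|E^\circ|$. If some $z\in E^\circ$ is a shortcut of $\B$, then $\B$ and $\lk z$ overlap. Otherwise take three successive vertices $x,w,y$ of $\B$, and replace $w$ by the inner vertices of the path $(x,z_1,\dots,z_s,y)=E\cap\lk w$. This path is chordless. Each $z_i$ lies in $E^\circ$ and is adjacent to $w$, so it has no neighbours in $\B\setminus\{x,w,y\}$. Hence we obtain a belt. It shares the pair $\{x,y\}$ with $\B$ and bounds a disk in $E$ with fewer interior vertices.
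\end{proof}

\begin{definition}
A {\it patch} is a disk $D$ bounded by a $4$-belt. We write $\partial D=(a,b,c,d)$ and call $\alpha=\{a,c\}$ and $\beta=\{b,d\}$ the {\it diagonals} of $D$ and of $\partial D$. The {\it type} $t(D)\subset\{\alpha,\beta\}$ consists of the diagonals whose two vertices have a common neighbour in $D^\circ$. The patch is {\it thick} if $t(D)=\varnothing$. An {\it arc} of $D$ is a chordless path whose ends form a diagonal and whose other vertices lie in $D^\circ$.
\end{definition}

An arc with ends $\alpha$ meets every arc with ends $\beta$. Hence $t(D)=\{\alpha,\beta\}$ if and only if $D$ is the star of a vertex. A patch is thick if and only if all its arcs have at least four vertices.

A belt $\B$ {\it crosses} $\partial D$ if it meets both $D^\circ$ and $\overline D^{\,\circ}$. In this case $\B\cap\partial D$ is disconnected, so it is a diagonal. Thus the crossing belts are exactly the unions of an arc of $D$ and an arc of $\overline D$ with the same ends. In particular, the belts of $\widehat D$ through the cone vertex $u$ are the sets $\pi\cup\{u\}$, where $\pi$ is an arc of $D$.

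\begin{lemma}\label{arcs}
Let $D$ be a patch and $x\in D^\circ$. For each diagonal there is an arc through $x$ with these ends. For each $z\in D^\circ\setminus\{x\}$ there is an arc through $x$ avoiding $z$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{FW} in $\widehat D$ to $x$ and the cone vertex, avoiding a vertex of the other diagonal in the first case and $z$ in the second.
\end{proof}

Put $N_2^\circ(D)=N_2(D)\setminus\{\alpha,\beta\}$. For almost Pogorelov polytopes the last assertion of the next lemma is proved in \cite[Section 7]{E20}.

\begin{lemma}\label{thick}
Let $D$ be a thick patch, and let $\mathcal F$ be the family of belts of $K$ containing neither $\alpha$ nor $\beta$. The members of $\mathcal F$ lying in $D$ form a connected component of $\mathcal F$. The union of their sets $N_2(\B)$ is $N_2^\circ(D)$.
\end{lemma}
\begin{proof}
A member of $\mathcal F$ does not cross $\partial D$, so it lies in $D$ or in $\overline D$, and members on different sides do not overlap. This holds for any patch. Since $D$ is thick, the links of the vertices of $D^\circ$ belong to $\mathcal F$, and by (F2) they form a connected family. If $\B\in\mathcal F$ bounds a disk $E\subset D$, then $E\cap\partial D\subset\B$, so all belts in $E$ belong to $\mathcal F$. The first assertion now follows from Lemma \ref{shrink}.

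For the second one we associate a disk $D_e\subset D$ with each edge $e$ of $\partial D$. Let $e=ab$. The neighbours of $a$ and of $b$ in $D$ form chordless paths
$$
(d=p_0,p_1,\dots,p_r,b)\quad\text{and}\quad(c=q_0,q_1,\dots,q_s,a).
$$
Here $r,s\geqslant2$ by thickness, and $p_r=q_s$ is their only common vertex by (F1). So $(p_0,\dots,p_r,q_{s-1},\dots,q_0)$ is a simple cycle. It bounds a disk in $D$ containing all vertices of $D$ except $a$ and $b$. If the cycle has no chords, let $D_e$ be this disk and put $R_e^\circ=\varnothing$. Otherwise every chord has the form $p_iq_j$ with $i<r$, $j<s$, and $i,j\geqslant1$ by thickness. Take a chord with minimal $i+j$. Then $(p_0,\dots,p_i,q_j,\dots,q_0)$ is a belt bounding a disk $D_e\subset D$, and $(a,b,q_j,p_i)$ is a $4$-belt bounding a patch $R_e\subset D$. In both cases $D_e$ is bounded by a belt and contains exactly those vertices of $D$ which are not in $e\cup R_e^\circ$.

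We claim that $R_e^\circ\cap R_f^\circ=\varnothing$ for different edges $e$ and $f$. Suppose not, and note that $R_e\cap\partial D=e$ and $R_f\cap\partial D=f$. The set $R_f^\circ$ together with a vertex of $f\setminus e$ is connected, meets $R_e^\circ$, and is not contained in $R_e$. Hence $\partial R_e$ meets $R_f^\circ$. It also contains a vertex of $e\setminus f$, which is outside $R_f$. So $\partial R_e$ crosses $\partial R_f$, and they have a common diagonal $\{w,z\}$, where $w\in e\cap f$ and $z\in D^\circ$. The vertex $z$ is adjacent to the other ends of $e$ and $f$. These ends form a diagonal of $D$, which contradicts thickness.

Let $\{x,y\}\in N_2^\circ(D)$, with $x\in D^\circ$. By the claim, $x$ is missing from at most one of the four disks $D_e$, and $y$ from at most two. So some $D_e$ contains both vertices, and by Lemma \ref{FW} it contains a belt through them. This belt avoids $e$, hence belongs to $\mathcal F$.
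\end{proof}

\section{Images of patches under a belt isomorphism}\label{Imsec}
Fix a belt isomorphism $\sigma\colon K\to K'$ of flag spheres. For a patch $D$ we write $(\partial D)'=(a',b',c',d')$, where $\alpha'=\sigma(\alpha)=\{a',c'\}$ and $\beta'=\sigma(\beta)=\{b',d'\}$.

\begin{lemma}\label{image}
For each thick patch $D$ there is a unique patch $D'$ bounded by $(\partial D)'$ such that $\sigma(N_2(D))=N_2(D')$. This patch is thick.
\end{lemma}
\begin{proof}
The component from Lemma \ref{thick} is mapped onto a component $\mathcal M$ of the family of belts containing neither $\alpha'$ nor $\beta'$. All belts of $\mathcal M$ lie in one of the two patches bounded by $(\partial D)'$. Call it $D'$.

Suppose that $D'$ is not thick, say $z\in D'^{\circ}$ is adjacent to $a'$ and $c'$. The path $(a',z,c')$ cuts $D'$ into two halves. A belt from $\mathcal M$ meets this path in at most an edge, so it lies in one half. Belts in different halves can share no non-adjacent pair except $\alpha'$. Hence all belts of $\mathcal M$ lie in the same half, say in the one not containing $d'$. By Lemma \ref{thick}, no pair from $\sigma(N_2^\circ(D))$ contains $d'$.

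On the other hand, since $D$ is thick, the vertex $c$ and the path $D\cap\lk a$ form a belt $\B$ of length at least $5$, and $\beta\in N_2(\B)\subset\{\beta\}\cup N_2^\circ(D)$. So $d'\in\B'$, and $d'$ lies in a pair from $N_2(\B')$ different from $\beta'$. This is a contradiction.

Thus $D'$ is thick, and Lemma \ref{thick} for $D'$ gives $\sigma(N_2^\circ(D))=N_2^\circ(D')$. Uniqueness holds because this set is nonempty.
\end{proof}

We call the $4$-belt $\partial D$ {\it uncrossed} if $t(D)\cap t(\overline D)=\varnothing$, that is, if no $4$-belt crosses it. The boundary of a thick patch is uncrossed.

\begin{lemma}\label{types}
Assume that $K$ is not the boundary of the octahedron, and let $\B$ be an uncrossed $4$-belt. Then $\B'$ is uncrossed. There is a unique bijection $D\mapsto D'$ between the patches bounded by $\B$ and those bounded by $\B'$ which satisfies $t(D')=\sigma(t(D))$ and agrees with Lemma \ref{image} on thick patches.
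\end{lemma}
\begin{proof}
The boundary of the octahedron is the only flag sphere with six vertices, so $K'$ also differs from it. Therefore in both spheres a $4$-belt bounds at most one star.

Call a diagonal {\it multiple} if it lies in at least two $4$-belts. We claim that a diagonal $\alpha$ of a $4$-belt $(a,b,c,d)$ is multiple if and only if one of the two sides has type exactly $\{\alpha\}$. Indeed, such a side has an interior vertex adjacent to $a$ and $c$ but not to both $b$ and $d$, and this gives a second $4$-belt through $\alpha$. If there is no such side, then the common neighbours of $a$ and $c$ are $b$, $d$, and possibly the centre of one star, which is adjacent to $b$ and $d$. So $\alpha$ is not multiple.

The map $\sigma$ preserves multiplicity of diagonals. By Lemma \ref{image} for $\sigma$ and $\sigma^{-1}$, it matches the thick sides of $\B$ with those of $\B'$. If both sides are thick, we are done. If exactly one is thick, then the other has type $\{\alpha\}$, $\{\beta\}$ or $\{\alpha,\beta\}$ according as $\alpha$, $\beta$ or neither is multiple, and the same rule holds for $\B'$. If no side is thick, then the types are $\{\alpha\}$ and $\{\beta\}$, since $\B$ is uncrossed. Then $\alpha'$ and $\beta'$ are both multiple, and the sides of $\B'$ have types $\{\alpha'\}$ and $\{\beta'\}$.
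\end{proof}

The next lemma allows us to replace the complement of a thick patch by a star.

\begin{lemma}\label{cone}
For a thick patch $D$ the restriction of $\sigma$ to $N_2(D)$ extends to a belt isomorphism $\widehat D\to\widehat{D'}$.
\end{lemma}
\begin{proof}
A belt $\B$ lies in $D$ if and only if $N_2(\B)\subset N_2(D)$. It crosses $\partial D$ if and only if it does not lie in $D$ and $N_2(\B)$ meets $N_2^\circ(D)$. So $\B$ has either property if and only if $\B'$ has it with respect to $D'$.

Every arc $\pi$ of $D$ equals $\B\cap D$ for a crossing belt $\B$, and then $N_2(\pi)=N_2(\B)\cap N_2(D)$. As $\pi$ has at least four vertices, it is the union of the pairs from $N_2(\pi)$. The same holds in $D'$. Hence $\B\cap D\mapsto\B'\cap D'$ is a well-defined bijection $\pi\mapsto\pi'$ between the arcs of $D$ and of $D'$, and $\sigma(N_2(\pi))=N_2(\pi')$.

Fix $y\in\overline D^{\,\circ}$ and let $x\in D^\circ$. All belts through $\{x,y\}$ cross $\partial D$, so all belts through $\sigma(\{x,y\})$ cross $\partial D'$. By Lemma \ref{FW} the latter pair lies neither in $D'$ nor in $\overline{D'}$. Thus it has exactly one vertex in $D'^\circ$, which we denote by $g(x)$, and its other vertex is outside $D'$. By Lemma \ref{arcs} for $\overline D$, an arc $\pi$ contains $x$ if and only if $\pi=\B\cap D$ for a belt $\B\supset\{x,y\}$. Using the same description in $K'$, we get
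$$
x\in\pi\iff g(x)\in\pi'.
$$
By Lemma \ref{arcs} arcs distinguish the vertices of $D^\circ$, so $g$ is injective. By symmetry $|D^\circ|=|D'^\circ|$, and $g$ is bijective.

Let $u$ and $u'$ be the cone vertices. Extend $\sigma$ from $N_2(D)$ by $\{u,x\}\mapsto\{u',g(x)\}$. This bijection matches the belts in $D$ with the belts in $D'$, and $\pi\cup\{u\}$ with $\pi'\cup\{u'\}$. So it satisfies (B1).

Let $\B$ be a belt of $\widehat D$ of length at least $5$. If it contains a diagonal of $D$, then a vertex of the other diagonal is a shortcut, and the same applies to its image. Otherwise $\B$ lies in $D$, and all its shortcuts, both in $K$ and in $\widehat D$, lie in $D$. The same is true for $\B'$ and $D'$. So (B2) is inherited from $\sigma$.
\end{proof}

\section{Reconstruction of the almost Pogorelov pieces}\label{Bassec}
Call a flag sphere {\it basic} if each of its $4$-belts bounds a star on one side and a thick patch on the other. Basic spheres are dual to almost Pogorelov polytopes, and flag spheres without $4$-belts are basic. In a basic sphere the $4$-belts correspond bijectively to the vertices of degree $4$, and the following holds.
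\begin{itemize}
\item[$(*)$] If $u$ has degree $4$, then the common neighbours of a diagonal of $\lk u$ are $u$ and the two vertices of the other diagonal.
\end{itemize}
It follows that different vertices have different links: two vertices with the same link would form a diagonal of a $4$-belt and have at least four common neighbours.

\begin{definition}
A belt $\E$ is an {\it ear} of a belt $\B$ if exactly one vertex of $\E$ is not in $\B$.
\end{definition}

\begin{lemma}\label{ears}
Let $\B$ be a belt of a flag sphere.
\begin{enumerate}
\item A belt $\E$ of length $k\geqslant5$ is an ear of $\B$ if and only if $|N_2(\E)\setminus N_2(\B)|=k-3$.
\item If $\B$ is not the link of a vertex, then each of its shortcuts lies on an ear.
\end{enumerate}
\end{lemma}
\begin{proof}
The number in (1) is $0$ if $\E\subset\B$, is $k-3$ for an ear, and is at least $2(k-3)-1>k-3$ otherwise.

In (2) a shortcut $z$ is not adjacent to all vertices of $\B$, by (F2). Take a maximal path in $\B$ consisting of non-neighbours of $z$, and extend it by one vertex at each end. The new ends are neighbours of $z$. They are distinct and non-adjacent, since $z$ is a shortcut. The extended path and $z$ form an ear.
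\end{proof}

\begin{proposition}\label{basic}
Let $\sigma\colon K\to K'$ be a belt isomorphism of flag spheres, where $K$ is basic. Then there is a simplicial isomorphism $f\colon K\to K'$ such that $f(\gamma)=\sigma(\gamma)$ for every diagonal $\gamma$ of a $4$-belt.
\end{proposition}
\begin{proof}
By Lemma \ref{types} the sphere $K'$ is basic. The rule $(\lk u)'=\lk u'$ defines a bijection $u\mapsto u'$ between the vertices of degree $4$. Lemma \ref{image}, applied to the complement of the star of $u$, shows that for every belt $\B$
\begin{equation}\label{uB}
u\in\B\iff u'\in\B'.
\end{equation}

Let $v$ have degree $l\geqslant5$ and let $\B=\lk v$. We show that $\B'$ is a link.

If $\B$ contains a diagonal of a $4$-belt $\lk u$, then $v\in\lk u$ by $(*)$, so $u\in\B$. By \eqref{uB}, if $\B'$ contains a diagonal of $\lk u'$, then $u'\in\B'$. It follows that neither belt has an ear of length $4$. Indeed, the belt would contain three vertices of this ear, hence a diagonal, and hence also a vertex adjacent to these three.

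Let $\E$ be an ear of $\B$, let $z$ be its vertex outside $\B$, and let $\gamma$ be the pair of neighbours of $z$ in $\E$. Then $z\ne v$, since $v$ is adjacent to all vertices of $\B$. So $\gamma\cup\{v,z\}$ is a $4$-belt $\lk u$. The vertex $u$ lies on $\B$ between the vertices of $\gamma$ and is adjacent to $z$. Therefore $\E=(\B\setminus\{u\})\cup\{z\}$, where $z$ is opposite to $v$ in $\lk u$. Thus every ear of $\B$ has length $l$ and omits exactly one vertex of $\B$; this vertex has degree $4$ and determines the ear. By Lemma \ref{ears}(1) and \eqref{uB}, the ears of $\B'$ have the same properties.

Suppose that $\B'$ is not a link. Since $v$ is a shortcut of $\B$, the belt $\B'$ has a shortcut by (B2), and an ear by Lemma \ref{ears}(2). So it contains a vertex $u'$ of degree $4$. Let $x,y$ be the neighbours of $u'$ in $\B'$, and let $z_1,z_2$ be its other neighbours. Each $z_i$ is adjacent to $x$, $u'$ and $y$, so it is a shortcut and lies on an ear. This ear omits only one vertex of $\B'$ and contains neither of the triangles $z_iu'x$ and $z_iu'y$. Hence it omits $u'$. We have found two different ears omitting $u'$, which is a contradiction.

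So links are mapped to links, and the same holds for $\sigma^{-1}$. The rule $(\lk v)'=\lk f(v)$ defines a bijection $f$ of the vertex sets. It preserves degrees and extends $u\mapsto u'$.

By \eqref{uB}, a vertex $u$ of degree $4$ is adjacent to $v$ if and only if $f(u)$ is adjacent to $f(v)$. Now let $v\ne w$ have degrees at least $5$. We claim that they are adjacent if and only if $N_2(\lk v)\cap N_2(\lk w)$ contains a pair which is not a diagonal of a $4$-belt. If they are adjacent, their two common neighbours form such a pair, because otherwise $(*)$ would force $v$ or $w$ to have degree $4$. If they are not adjacent, each pair in the intersection forms a $4$-belt with $v$ and $w$. The criterion holds in both spheres, so $f$ is an isomorphism of graphs, and therefore of flag complexes.

Finally, let $\alpha,\beta$ be the diagonals of $\lk u$. By $(*)$ the vertices $v$ with $\alpha\in N_2(\lk v)$ form the set $\beta\cup\{u\}$. Hence $f(\beta\cup\{u\})=\sigma(\beta)\cup\{u'\}$, and $f(\beta)=\sigma(\beta)$.
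\end{proof}

\section{Classification of flag polytopes}\label{Flagsec}
Let $D$ and $D'$ be patches whose diagonals are matched by $\sigma$. We write $D\approx D'$ if $D$ can be turned into $D'$ by puzzle moves which reglue disks contained in $D$, followed by an isomorphism acting on the two diagonals as $\sigma$. In this case we can replace $D$ by $D'$ in a sphere using only moves inside $D$. We can also obtain any gluing of $D'$ which respects the matching of diagonals, since two such gluings differ by a move along $\partial D$.

\begin{proposition}\label{patches}
Let $\sigma\colon K\to K'$ be a belt isomorphism of flag spheres different from the boundary of the octahedron. Let $D$ be a patch with uncrossed boundary, and let $D'$ be as in Lemma \ref{types}. Then $D\approx D'$.
\end{proposition}
\begin{proof}
We use induction on the number of vertices of $D$. If $D$ is a star, then so is $D'$. Up to renaming the diagonals, two cases remain.

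\smallskip
{\it Case 1: $t(D)=\{\alpha\}$.} All common neighbours of $a$ and $c$ lie in $D$, since $\partial D$ is uncrossed. Number them $b=b_0,b_1,\dots,b_r=d$ along the chordless path $D\cap\lk a$. Here $r\geqslant2$, and only successive $b_i$ can be adjacent. The paths $(a,b_i,c)$ cut $D$ into $r$ {\it sectors}. The sector between $b_{i-1}$ and $b_i$ consists of two triangles if these vertices are adjacent, and is a patch otherwise. Let $s$ of the sectors be patches.

If a sector $S$ is a patch, then $\alpha\notin t(S)$. The interior of $\overline S$ contains some $b_j$ and also $\overline D^{\,\circ}$, so $\overline S$ is not a star and $t(\overline S)=\{\alpha\}$. Hence $\partial S$ is uncrossed. Any other $4$-belt through $\alpha$, except $\partial D$, has one of the $b_j$ strictly on each side, so it is not uncrossed. Thus these $s$ sectors are exactly the patches $S$ such that $\partial S$ is uncrossed, $\partial S\ne\partial D$, $\alpha\subset\partial S$ and $\alpha\notin t(S)$.

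The same description applies to $D'$. By Lemma \ref{types} for $\sigma$ and $\sigma^{-1}$, the map $S\mapsto S'$ is a bijection between the sectors of $D$ and of $D'$ which are patches. By induction $S\approx S'$. The number of $4$-belts through $\alpha$ is
$$
\binom{r+1}{2}-(r-s)=\binom r2+s,
$$
so $D'$ also has $r$ sectors. The move along $(a,b_{i-1},c,b_{i+1})$ which exchanges $b_{i-1}$ and $b_{i+1}$ transposes two neighbouring sectors. Hence we can put the sectors of $D$ in the order in which their counterparts occur in $D'$, and then replace each $S$ by $S'$ with the required gluing. This proves $D\approx D'$.

\smallskip
{\it Case 2: $D$ is thick.} Let $D_1,\dots,D_s$, $s\geqslant 0$, be the maximal patches properly contained in $D$, and put $D_0=\overline D$. The belts $\partial D_0,\dots,\partial D_s$ are distinct.

{\it Each $\overline{D_i}$ is thick.} This is clear for $i=0$. Let $i\geqslant1$, and suppose that a diagonal $\gamma=\{p,q\}$ of $D_i$ has a common neighbour $z\notin D_i$. The pair $\gamma$ is not a diagonal of $D$, since by thickness the only $4$-belt in $D$ through such a diagonal is $\partial D$. So $\gamma$ meets $D^\circ$, and $z\in D$. The cycle $\partial D_i$ and the path $(p,z,q)$ divide the sphere into three disks. One of them is $D_i$, and another contains $\overline D$. Let $E$ be the union of $D_i$ and the third disk, so that $D_i\subsetneq E\subset D$. The $4$-cycle $\partial E$ has vertices strictly on both sides, hence it is a belt by (F1). By maximality $E=D$, so $\gamma$ is a diagonal of $D$. This is a contradiction.

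In particular, all $\partial D_i$ are uncrossed. The patches $D_i'$ are defined and have thick complements.

{\it For $i\ne j$ we have $D_j\subset\overline{D_i}$ and $D_j'\subset\overline{D_i'}$.} First, $\partial D_j\subset\overline{D_i}$. This is clear if $i=0$ or $j=0$. Otherwise $\partial D_j$ does not cross $\partial D_i$, and $\partial D_j\subset D_i$ would give $D_j\subset D_i$, contrary to maximality. By Lemma \ref{image} also $\partial D_j'\subset\overline{D_i'}$. So in either sphere the interior of each of the two patches misses the boundary of the other. If the interiors met, they would coincide by connectedness, and then the boundaries would coincide by (F2). This proves the inclusions.

It follows that $\partial D_i$ and $\partial D_j$ have no common diagonal, since $\partial D_j$ lies in the thick patch $\overline{D_i}$ and differs from its boundary.

For $0\leqslant j\leqslant s+1$ let $K_j$ be obtained from $K$ by replacing $D_0,\dots,D_{j-1}$ by stars with centres $u_0,\dots,u_{j-1}$. Define $K_j'$ and $u_i'$ in the same way. These spheres are flag by (F3). In $K_j$ the complement of $D_i$, or of the star replacing it, is still thick, since $u_k$ is not adjacent to both vertices of a diagonal of $D_i$ for $k\ne i$.

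We construct belt isomorphisms $\sigma_j\colon K_j\to K_j'$ which agree with $\sigma$ on the diagonals of all the $D_i$. Put $\sigma_0=\sigma$. Given $\sigma_j$ with $j\leqslant s$, Lemma \ref{image} matches the complement of $D_j$ in $K_j$ with a patch bounded by $\partial D_j'$. This patch is the complement of $D_j'$. For $j=0$ this is the definition of $D_0'$. For $j\geqslant1$ the patch contains $\partial D_0'$, while $D_j'$ does not. Now Lemma \ref{cone} gives $\sigma_{j+1}$.

{\it The sphere $K_{s+1}$ is basic.} No $4$-belt of it passes through $u_i$, because the complement of the star of $u_i$ is thick. So each of its $4$-belts is a $4$-belt of $K$ which lies in $D$ and misses all $D_i^\circ$. The patch that it bounds in $D$ either equals $D$ or lies in some $D_i$, $i\geqslant1$. Hence the belt is one of $\partial D_0,\dots,\partial D_s$, as required.

Proposition \ref{basic} gives an isomorphism $K_{s+1}\to K_{s+1}'$ acting as $\sigma$ on the diagonals of all the $D_i$. It maps $\lk u_i$ to $\lk u_i'$, hence $u_i$ to $u_i'$. Therefore $D'$ is obtained from $D$ by replacing each $D_i$, $i\geqslant1$, by $D_i'$, with all diagonals matched by $\sigma$. By induction $D_i\approx D_i'$ for $i\geqslant 1$, and so $D\approx D'$.
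\end{proof}

\begin{theorem}\label{flag}
If there is a belt isomorphism between flag spheres $K$ and $K'$, then they are puzzle-equivalent.
\end{theorem}
\begin{proof}
By (F2) a flag sphere with $m$ vertices is the suspension of a cycle if and only if it has an $(m-2)$-belt. So if one of the spheres is a suspension, then they are isomorphic. Assume that neither is; in particular, neither is the boundary of the octahedron. If $K$ has no $4$-belts, we apply Proposition \ref{basic}.

Otherwise $K$ has an uncrossed $4$-belt. Indeed, a $4$-belt which is not uncrossed has a diagonal $\alpha=\{a,c\}$ with at least four common neighbours $b_i$. The paths $(a,b_i,c)$ cut $K$ into sectors. Since $K$ is not a suspension, some sector $S$ is a patch. Then $\alpha\notin t(S)$, while $t(\overline S)=\{\alpha\}$, because the interior of $\overline S$ contains at least two of the $b_i$.

Let $\partial D$ be uncrossed. By Proposition \ref{patches} we can replace $D$ by $D'$ and $\overline D$ by $\overline{D'}$, glued as in $K'$, using puzzle moves.
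\end{proof}

\section{Classification of all simple $3$-polytopes}\label{Allsec}
Bosio defines a puzzle move geometrically. Two polytopes are cut by a hyperplane missing their vertices, and their corresponding halves are combinatorially equivalent. The two resulting identifications of the sections must differ by a product of automorphisms of the section, each of which transposes two facets and fixes the others. For $3$-polytopes this allows all symmetries of a triangle, the symmetries of a quadrangle preserving each pair of opposite sides, and only the identity for other polygons. So each nontrivial move in his sense is a move in the sense of Definition \ref{puzzle}.

The converse follows from a theorem of D.~Barnette \cite{B70}: every simple edge-cycle of a $3$-polytope becomes, in a suitable realization, the preimage of the boundary of the image under a projection to a plane. Apply it to a cycle $C$ of $K_P$, with the origin inside the simplicial polytope and the projection along the third axis. The triangles on the two sides of $C$ then have outer normals with third coordinates of opposite signs. So the plane $x_3=0$ cuts the polar polytope, a realization of $P$, along the section dual to $C$. This can be done both before and after the move. Hence the two definitions agree, and we may use the following result.

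\begin{theorem}[{\cite[Section 3]{B17}}]\label{bosio}
If simple polytopes $P$ and $Q$ are puzzle-equivalent, then there is a diffeomorphism $\ZZ_P\to\ZZ_Q$ preserving the bigrading in cohomology.
\end{theorem}

In our dimension the diffeomorphism arises as follows. The preimage of the section in $\ZZ_P$ is $S^5\times T^{m-3}$ or $S^3\times S^3\times T^{m-4}$. A move changes the gluing of the two halves of $\ZZ_P$ by a permutation of the complex coordinates in each sphere factor. Such a map is isotopic to the identity, since the unitary groups are connected.

A {\it connected sum} $K_1\#K_2$ of spheres is obtained by deleting a triangle from each of them and identifying the two boundaries.

\begin{lemma}\label{sum}
The connected sum induces a well-defined commutative and associative operation on puzzle-equivalence classes of spheres.
\end{lemma}
\begin{proof}
A change of the identification is a move along a $3$-cycle. Let $K_2$ be attached at a triangle $abd$ of $K_1$, and let $cbd$ be an adjacent triangle. The move along $(a,b,c,d)$ exchanging $a$ and $c$ transfers $K_2$ to the triangle $cbd$. So the class of $K_1\#K_2$ does not depend on any choices.

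If a move along a cycle $C$ turns $K_1$ into $K_1^*$, then the same move along $C$ turns $K_1\#K_2$ into a connected sum of $K_1^*$ and $K_2$. Thus the operation is well defined, and it is commutative. For associativity attach $K_1$ and $K_3$ to different triangles of $K_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication $(3)\Rightarrow(2)$ follows from Theorem \ref{bosio}, and $(2)\Rightarrow(1)$ is clear. Assume (1). Theorem \ref{beltiso} gives a belt isomorphism $\sigma$ from $K=K_P$ to $K'=K_Q$.

Cutting repeatedly along $3$-belts, we write $K$ as an iterated connected sum of spheres $L_1,\dots,L_r$, each of which is flag or is $\partial\Delta^3$. The vertices of a $3$-belt are pairwise adjacent, so induction on the number of cuts gives the following.
\begin{enumerate}
\item[(i)] The graph of $L_i$ is an induced subgraph of the graph of $K$, and every belt of $K$ lies in some $L_i$.
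\item[(ii)] The common vertices of two summands are pairwise adjacent.
\item[(iii)] The neighbours in $L_i$ of a vertex outside $L_i$ are pairwise adjacent.
\item[(iv)] If $L_i$ has $m_i$ vertices, then $m-3=\sum_i(m_i-3)$.
\end{enumerate}
Decompose $K'$ in the same way.

By (i), (ii) and Lemma \ref{shrink}, the connected components of the family of all belts of $K$ correspond bijectively to the flag summands. By Lemma \ref{FW}, the sets $N_2(\B)$ in the component of $L_i$ cover $N_2(L_i)$. Hence $\sigma$ matches the flag summands of $K$ and $K'$, and restricts to bijections $N_2(L_i)\to N_2(L_i')$ satisfying (B1). By (iii) all shortcuts of a belt lie in its summand, so (B2) holds as well. By Theorem \ref{flag} the matched summands are puzzle-equivalent. By (iv) the numbers of summands $\partial\Delta^3$ in $K$ and $K'$ are equal. Lemma \ref{sum} now gives (3).
\end{proof}

Theorems \ref{main} and \ref{bosio} together prove \cite[Conjecture 1]{B17}. We also obtain a criterion which can be checked directly on a given polytope.

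\begin{corollary}\label{crit}
A simple $3$-polytope $P$ is $B$-rigid if and only if every single puzzle move applied to $K_P$ gives a sphere isomorphic to $K_P$.
\end{corollary}
\begin{proof}
Both conditions say that the puzzle-equivalence class of $P$ consists of one combinatorial type.
\end{proof}

\begin{corollary}\label{apog}
Every almost Pogorelov polytope is $B$-rigid. Moreover, it is determined among simple $3$-polytopes by the graded algebra $H^*(\ZZ_P,\F)$ over any field $\F$.
\end{corollary}
\begin{proof}
Each simple cycle of length $3$ or $4$ in $K_P$ bounds a triangle, a union of two triangles, or the star of a vertex. Every symmetry allowed in Definition \ref{puzzle} extends to such a disk. So no move changes the combinatorial type, and Theorem \ref{main} applies.
\end{proof}

\begin{corollary}
If quasitoric manifolds over simple $3$-polytopes $P$ and $Q$ have isomorphic graded integral cohomology rings, then $P$ and $Q$ are puzzle-equivalent. If in addition $P$ is almost Pogorelov, then they are combinatorially equivalent.
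\end{corollary}
\begin{proof}
By \cite[Lemma 3.7]{CPS10} the hypothesis implies that the rational Tor-algebras of the face rings of $P$ and $Q$ are isomorphic as bigraded algebras. These algebras are $H^*(\ZZ_P,\mathbb Q)$ and $H^*(\ZZ_Q,\mathbb Q)$.
\end{proof}

\begin{remark}
In Section \ref{Torsec} we extended scalars and changed the given isomorphism. So Theorem \ref{main} does not assert that every isomorphism of the rings is induced by a diffeomorphism.
\end{remark}

\section{Polytopes glued from two copies of $As^3$}\label{Exsec}
The sphere dual to the associahedron $As^3$ is obtained from the boundary of a triangular prism by placing a vertex at the centre of each quadrangle. Deleting one of these three vertices leaves a thick patch $D$. It has two interior vertices of degree $5$ and two of degree $4$, and the latter are adjacent to the ends of two opposite edges of $\partial D$. The symmetries of $D$ induce the subgroup of index $2$ in the symmetry group of the square $\partial D$ which preserves this pair of edges.

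Hence gluing two copies of $D$ along the boundary gives at most two spheres $K_1$ and $K_2$, each with $12$ vertices. In $K_1$ the distinguished pairs of edges of the two copies coincide, and in $K_2$ they do not. In both spheres the vertices of the common boundary are exactly the vertices of degree $6$. Only $K_1$ has an edge whose ends have degree $6$ and whose two common neighbours have degree $4$. So the spheres are not isomorphic.

The move exchanging the two vertices of one diagonal of $\partial D$ turns $K_1$ into $K_2$, as in Bosio's examples of non-rigid flag polytopes. No $4$-belt crosses $\partial D$, so all other $4$-belts are trivial, and $\{K_1,K_2\}$ is a whole puzzle-equivalence class. By Theorem \ref{main} exactly two simple $3$-polytopes have the corresponding cohomology ring. In particular, the conclusion of Corollary \ref{apog} can fail for a flag polytope with a single nontrivial $4$-belt.

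\end{document}
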